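\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Excluding a random minor]{A short proof of the lower bound on the\\ average degree forcing a random minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norin, Reed, Thomason and Wood proved that, for large $d$, average degree $(1-\eps)\lambda t\sqrt{\ln d}$ does not force a typical graph with $t$ vertices and average degree $d$ as a minor, where $\lambda=0.63817\dots$. We give a short proof, which consists of two union bounds joined by Tur\'an's Theorem. It uses no concentration inequality, and it reduces the error term from $\eps\lambda t\sqrt{\ln d}$ to $3t$.
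\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mader~\cite{Mader67}, graphs that exclude a fixed minor have bounded average degree. So for each graph $H$ we may define $f(H)$ as the infimum of those real numbers $a$ for which $H$ is a minor of all graphs of average degree at least $a$. Kostochka~\cite{Kostochka84} and Thomason~\cite{Thomason84} found the order of magnitude of $f(K_t)$, with random graphs supplying the lower bound~\cite{BCE80,delaVega}. The precise asymptotics involve the constant
\[
\lambda:=\max_{x>0}\frac{1-e^{-x}}{\sqrt{x}}=0.63817\ldots.
\]

\begin{thm}[\cite{Thomason01}]
As $t\to\infty$, we have $f(K_t)=(\lambda+o(1))\,t\sqrt{\ln t}$.
\end{thm}

Now let $H$ have $t$ vertices and average degree $d$. Myers and Thomason~\cite{MT05} showed that $f(H)=(\lambda+o(1))\,t\sqrt{\ln d}$ for almost every such $H$, provided that $d$ is at least a fixed positive power of $t$. Without that proviso, Reed and Wood~\cite{RW16} proved that $f(H)=O(t\sqrt{\ln d})$ for large $d$, and Thomason and Wales obtained the best constant.

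\begin{thm}[\cite{TW22}]
\label{Upper}
If $\eps>0$ and $d$ is large in terms of $\eps$, then $f(H)\leq(\lambda+\eps)\,t\sqrt{\ln d}$ for all graphs $H$ with $t$ vertices and average degree $d$.
\end{thm}

The matching lower bound is due to Norin, Reed, Thomason and Wood. Write $H\in\mathcal{G}(t,m)$ to mean that $H$ is chosen uniformly from the graphs on $\{1,\dots,t\}$ with $m$ edges.\footnote{Below, $m=td/2$. If $td$ is odd, then $m$ may be rounded in either direction.}

\begin{thm}[\cite{NRTW20}]
\label{NRTW}
Given $\eps,c\in(0,1)$, let $d$ be a sufficiently large integer, and let $t\geq d+1$ be any integer. Then some graph $G$ of average degree at least $(1-\eps)\lambda t\sqrt{\ln d}$ contains $H\in\mathcal{G}(t,td/2)$ as a minor with probability less than $c^t$. Consequently $f(H)\geq(1-\eps)\lambda t\sqrt{\ln d}$ with probability greater than $1-c^t$.
\end{thm}

This note gives a simpler proof of Theorem~\ref{NRTW}. The argument is easiest to present in the following stronger form, which has no free parameters.

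\begin{thm}
\label{main}
There is an absolute constant $d_0$ such that, for all integers $t>d\geq d_0$, some graph $G$ of average degree at least $(\lambda\sqrt{\ln d}-3)\,t$ satisfies
\[
\mathbb{P}(H\text{ is a minor of }G)<d^{-t}\qquad\text{for }H\in\mathcal{G}(t,td/2).
\]
\end{thm}

To deduce Theorem~\ref{NRTW}, take $d$ so large that $\eps\lambda\sqrt{\ln d}\geq3$ and $1/d\leq c$, and note that $f(H)$ is at least the average degree of $G$ whenever $H$ is not a minor of $G$.

The outline of the proof is that of~\cite{NRTW20}. The graph $G$ is a blowup of a random graph $G_0$ on $d$ vertices, and branch sets in $G$ are projected to $G_0$. Many pairs of projections turn out to be disjoint and non-adjacent, and a union bound shows that $H$ is unlikely to avoid all such pairs. Most of the work in~\cite{NRTW20} goes into finding these pairs. There, the Chernoff bound shows that every large family of small disjoint sets in $G_0$ has \emph{many} non-adjacent pairs, and an extremal argument with four auxiliary families transfers this to the projections, which may overlap. Wales~\cite{Wales21} also starts from a counting statement of this kind in his extension to structured graphs $H$. Hendrey, Norin and Wood~\cite{HNW22} have a direct argument with no blowup, but it gives only the order of magnitude, and only when $d\geq(\log t)^{1+\eps}$.

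Our observation is that \emph{one} non-adjacent pair in each family is enough. A single application of Tur\'an's Theorem then produces the required number of pairs and deals with the overlaps at the same time. This replaces both the Chernoff bound and the extremal argument. We also project only the small branch sets, so the projections can be counted in one line, with no induction.

Note that the property of $G_0$ that remains (Lemma~\ref{RandomGraph}) is not new. It comes from the first-moment calculation of Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE80}, and is essentially Lemma~1 of Fox~\cite{Fox11}. Fox used it to exclude complete minors from blowups of random graphs, by discarding the large branch sets and bounding the overlaps among the small ones. All of the lemmas we need are proved below.

\section{The Proof}

We use Tur\'an's Theorem in the following form, and recall the standard proof~\cite{AS16}.

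\begin{lem}[\cite{Turan41}]
\label{Turan}
A graph with $k\geq1$ vertices and independence number $\alpha$ has at least $\frac k2\big(\frac k\alpha-1\big)$ edges.
\end{lem}

\begin{proof}
In a random ordering, the vertices that precede all their neighbours form an independent set. By convexity its expected size is $\sum_v\frac{1}{\deg(v)+1}\geq\frac{k}{a+1}$, where $a$ is the average degree. Hence $a\geq\frac k\alpha-1$.
\end{proof}

Let $x$ attain the maximum that defines $\lambda$, and put $p:=1-e^{-x}$ and $b:=e^x$. Thus $p\sqrt{\log_b d}=\lambda\sqrt{\ln d}$. Throughout, $d$ is larger than a suitable absolute constant, and
\[
\ell:=\big\lfloor\sqrt{\log_b d}\,\big\rfloor-1.
\]
Since $b^{(\ell+1)^2}\leq d<b^{(\ell+2)^2}$, we have
\begin{equation}
\label{ell}
(1-p)^{\ell^2}\geq b^{2\ell}/d\qquad\text{and}\qquad\ln d=O(\ell^2).
\end{equation}
An \emph{$\ell$-set} is a set of between $1$ and $\ell$ vertices, so a graph on $d$ vertices has at most $d^\ell$ of them. Two sets of vertices are \emph{adjacent} if some edge has one end in each.

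We begin with the graph to be blown up.

\begin{lem}
\label{RandomGraph}
There is a graph $G_0$ with $d$ vertices and average degree at least $pd-2$, in which every family of pairwise disjoint, pairwise adjacent $\ell$-sets has fewer than $d/\ell^7$ members.
\end{lem}

\begin{proof}
Let $s:=\lceil d/\ell^7\rceil$, and join each pair of $d$ vertices independently with probability $p$. Two given disjoint $\ell$-sets are adjacent with probability at most $1-(1-p)^{\ell^2}\leq\exp(-b^{2\ell}/d)$. For $s$ pairwise disjoint $\ell$-sets, these $\binom s2$ events are independent. So the probability that there exist $s$ pairwise disjoint, pairwise adjacent $\ell$-sets is at most
\[
d^{\ell s}\exp\left(-\frac{b^{2\ell}}{d}\binom s2\right)
\leq\left(d^{\ell}\exp\left(-\frac{b^{2\ell}}{4\ell^7}\right)\right)^{s}\leq\frac1d,
\]
because $b^{2\ell}$ grows exponentially in $\ell$ while $\ln d=O(\ell^2)$. The expected average degree is $p(d-1)$, and the outcomes containing such a family contribute less than $1$ to this expectation. Hence one of the other outcomes has average degree at least $pd-2$.
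\end{proof}

Fix this graph $G_0$ and an integer $t>d$, and let $r:=\lfloor t\ell/d\rfloor$. A \emph{pattern} consists of a set $U\subseteq\{1,\dots,t\}$ with $|U|\geq t/(\ell+1)$, and an $\ell$-set $B_v$ in $G_0$ for each $v\in U$, such that each vertex of $G_0$ lies in $B_v$ for at most $r$ indices $v$. A pair $\{v,w\}\subseteq U$ is \emph{good} if $B_v$ and $B_w$ are disjoint and not adjacent.

The next lemma is where the simplification takes place.

\begin{lem}
\label{GoodPairs}
Every pattern has at least $\ell^4t^2/d$ good pairs.
\end{lem}

\begin{proof}
Let $k:=|U|\geq t/(2\ell)$. Form a graph on $U$ by joining distinct $v$ and $w$ if $\{v,w\}$ is good or $B_v\cap B_w\neq\emptyset$. An independent set in this graph indexes pairwise disjoint, pairwise adjacent $\ell$-sets, and so has size less than $d/\ell^7$. By Lemma~\ref{Turan}, there are at least $\frac k2(k\ell^7/d-1)$ edges. Each $B_v$ meets $B_w$ for at most $\ell r-1$ indices $w\neq v$, so at most $\frac k2(\ell r-1)$ edges are not good pairs. The number of good pairs is therefore at least
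\[
\frac k2\left(\frac{k\ell^7}{d}-\ell r\right)
\geq\frac{t}{4\ell}\left(\frac{t\ell^6}{2d}-\frac{t\ell^2}{d}\right)
\geq\frac{\ell^4t^2}{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ have vertex set $V(G_0)\times\{1,\dots,r\}$, with $(y,i)$ joined to $(z,j)$ whenever $yz\in E(G_0)$. Since $t>d$, we have $r\geq(\ell-1)t/d$. Also $\ell-1>\sqrt{\log_b d}-3$. So the average degree of $G$ is at least
\[
r(pd-2)\geq(\ell-1)\Big(p-\frac2d\Big)t
\geq\Big(\lambda\sqrt{\ln d}-3p-\frac{2\ell}{d}\Big)t
\geq\big(\lambda\sqrt{\ln d}-3\big)t.
\]

Suppose that a graph $H$ on $\{1,\dots,t\}$ is a minor of $G$. Then $G$ contains pairwise disjoint non-empty sets $X_1,\dots,X_t$ such that $X_v$ and $X_w$ are adjacent for all $vw\in E(H)$. As $|V(G)|\leq t\ell$, at most $t\ell/(\ell+1)$ of these sets have more than $\ell$ vertices. Thus $U:=\{v:|X_v|\leq\ell\}$ has at least $t/(\ell+1)$ elements. For $v\in U$, let $B_v$ be the projection of $X_v$ to $V(G_0)$. This defines a pattern, since the sets $X_v$ are disjoint and each vertex of $G_0$ has only $r$ copies in $G$. Edges of $G$ project to edges of $G_0$, so no good pair of this pattern is an edge of $H$.

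Now let $H\in\mathcal{G}(t,m)$ with $m=td/2$, and put $N:=\binom t2$, so that $m/N\geq d/t$. Fix a pattern, and let $M$ be its number of good pairs. By Lemma~\ref{GoodPairs}, the probability that none of them is an edge of $H$ is
\[
\binom{N-M}{m}\Big/\binom Nm\leq\Big(1-\frac MN\Big)^m\leq e^{-Md/t}\leq e^{-\ell^4t}.
\]
A pattern assigns to each of $t$ indices either an $\ell$-set or nothing, so there are at most $(d^\ell+1)^t\leq d^{2\ell t}$ patterns. Hence
\[
\mathbb{P}(H\text{ is a minor of }G)\leq\big(d^{2\ell}e^{-\ell^4}\big)^t<d^{-t},
\]
where the last inequality holds because $(2\ell+1)\ln d=O(\ell^3)$ by~\eqref{ell}.
\end{proof}

Comparing Theorems~\ref{Upper} and~\ref{main} suggests a question about the second-order term. Is there a constant $C$ such that $f(H)\leq(\lambda\sqrt{\ln d}+C)\,t$ whenever $H$ has $t$ vertices and average degree $d\geq2$? If so, then $f(H)$ would be determined to within $O(t)$ for almost every $H$.

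\end{document}
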